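\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\CC{{\mathcal{C}}}
\def\CD{{\mathcal{D}}}
\def\CT{{\mathcal{T}}}
\def\CU{{\mathcal{U}}}
\def\CV{{\mathcal{V}}}
\def\Fa{{\mathfrak{a}}}
\def\Fm{{\mathfrak{m}}}
\def\bZ{{\mathbb Z}}
\def\kos{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\thick}{thick}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\im}{im}
\def\Tate{\widehat{\Ext}{}}

\title{Ext-blocks and connected components of support varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

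\begin{document}
\maketitle

\section{Introduction}

Let $G$ be a finite group and $k$ an algebraically closed field of
characteristic $p$. The $kG$-modules with variety inside a closed
homogeneous subvariety $V$ of $V_G(k)$ form a thick subcategory
$\CC_V$ of the stable module category. Carlson and Rickard~\cite{CR}
call its indecomposable direct summands \emph{ext-blocks}, and show
that a block of $kG$ may contain several of them. Their main theorem
says that the two kinds of block agree when $V$ is minimally supported
on a normal elementary abelian subgroup and comes from a $G$-stable
line there. From this and an equivalence of Benson they parametrize the
ext-blocks for any line. They end by asking whether the ext-blocks of
$\CC_V$ in a block $B$ always correspond to the connected components
of the preimage of $V$ in Linckelmann's variety of $B$.

We prove that they do (Theorem~\ref{groups}), and that this is a case
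of a theorem with no group in it. Let $A$ be a finite dimensional
algebra, in any characteristic, satisfying the usual finite generation
condition on cohomology. We first determine the ext-blocks in the
thick subcategory generated by an arbitrary module $U$. They are given
by connected components in the projective variety of the centre of
$\Ext^*_A(U,U)$ (Theorem~\ref{global}). For the whole stable category
we then identify that variety with the variety of Hochschild
cohomology, provided that $A$ is separable modulo its radical, as it
always is over a perfect field (Theorem~\ref{hochschild}). This
covers, for instance, all finite group schemes over such fields.

By definition, two indecomposable modules in an ext-block are joined by
a chain of nonzero Tate Ext groups, with no restriction on its length.
For symmetric $A$, and so for finite groups, we prove that two steps
always suffice, in every thick subcategory (Theorem~\ref{two}). This
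bound is best possible, even for a line.

That disconnected varieties give decompositions is Carlson's
connectedness theorem~\cite{Ca}, extended in \cite{BL,EHSST,BIK} and
applied to block varieties in \cite[\S6]{CR}. Our concern is the
converse. Its local form, Theorem~\ref{local}, is a triangulated
analogue of M\"uller's theorem~\cite{Mu} that the cliques of a
noetherian ring finite over its centre are the fibres over the centre.
Other earlier work is described where it is used.

\section{Ext-blocks and varieties}

Until Section~\ref{sec-groups}, $k$ is any field and $A$ is a finite
dimensional $k$-algebra with radical $J$. Modules are finitely
generated left modules. Let $H$ be the even part of $\HH^*(A)$. We
assume throughout the condition (Fg) of \cite{EHSST}: $H$ is a finitely
generated algebra, and $\Ext^*_A(M,N)$ is a finitely generated
$H$-module for all modules $M$ and $N$. It holds for finite dimensional
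Hopf algebras with finitely generated cohomology (see \cite{Be}), and
so for their blocks.

Let $\CT$ be the bounded derived category of $A$ modulo perfect
complexes, with shift $\Sigma$, and write
$\Tate^n(M,N)=\Hom_{\CT}(M,\Sigma^nN)$. If $A$ is self-injective, then
$\CT$ is the stable module category. In general (Fg) implies that $A$
is Gorenstein~\cite{EHSST}. Hence, by \cite{Bu}, $\CT$ is a
Krull--Schmidt category with finite dimensional Hom spaces, each object
is isomorphic to a module, and $\Ext^n_A(M,N)\to\Tate^n(M,N)$ is
bijective for large $n$. We write $\thick(U)$ for the thick subcategory
generated by $U$, so that $\CT=\thick(A/J)$.

\begin{defi}
Objects $M$ and $N$ are \textbf{linked} if $\Tate^*(M,N)$ or
$\Tate^*(N,M)$ is nonzero, and \textbf{orthogonal} otherwise. Linkage
generates an equivalence relation on the indecomposable objects of a
thick subcategory $\CC$. The \textbf{ext-blocks} of $\CC$ are the
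additive closures of the equivalence classes.
\end{defi}

The ext-blocks give the finest decomposition of $\CC$ as a direct sum
of mutually orthogonal thick subcategories. For group algebras they are
those of \cite[\S2]{CR}. Note that a direct sum of finitely many
mutually orthogonal thick subcategories is again thick.

Let $Z$ be a commutative, nonnegatively and evenly graded $H$-algebra
that is finite over $H$. By $\Proj Z$ we mean the space of
\emph{closed} points of its projective scheme. Points are regarded as
homogeneous prime ideals, and localization at a point is the ordinary,
ungraded one. The letters $\zeta$, $z$ and $t$ are reserved for
homogeneous elements of positive degree, and $\CV(z)$ is the zero set
of $z$.

Let $Q$ be a graded $Z$-module with $Q^{\geq0}$ finitely generated. Its
localizations at points of $\Proj Z$ depend only on its part in large
degrees. Its support is closed, and is empty exactly when $Q^n=0$ for
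large $n$. By Nakayama's lemma the cokernel of $z$ on $Q$ has support
$\supp Q\cap\CV(z)$, and this set contains the support of the kernel.
If $Q$ is finitely generated and $z$ vanishes on $\supp Q$, then a power
of $z$ annihilates $Q$.

Put $X=\Proj H$, and let $V(M,N)\subseteq X$ be the support of
$\Tate^*(M,N)$. Then $V(M)=V(M,M)$ is the projective form of the
support variety of \cite{SS}. We have $V(M,N)\subseteq V(M)\cap V(N)$,
and long exact sequences show that $V(U,M)=V(M,U)=V(M)$ whenever
$M\in\thick(U)$. An element $\zeta\in H$ of degree $d$ gives a natural
map $\Sigma^{-d}M\to M$, which is nilpotent if $\zeta$ vanishes on
$V(M)$. Its cone $M\kos\zeta$ satisfies
\begin{equation}\label{cut}
V(M\kos\zeta,N)=V(M,N\kos\zeta)=V(M,N)\cap\CV(\zeta).
\end{equation}
In particular $V(M\kos\zeta)=V(M)\cap\CV(\zeta)$. The next lemma is
standard.

\begin{lemma}\label{vanish}
If $V(M,N)$ is empty, then $\Tate^*(M,N)=0$. If $\zeta\in H$ has no zero
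on $V(M,N)$, then it acts bijectively on $\Tate^*(M,N)$.
\end{lemma}

\begin{proof}
We prove the first statement by noetherian induction on $V(N)$. If
$V(N)$ is empty, then $\Ext_A^n(N,A/J)=0$ for large $n$, so $N=0$ in
$\CT$. Otherwise choose $\zeta$ not vanishing identically on $V(N)$. By
induction $\Tate^*(M,N\kos\zeta)=0$, so $\zeta$ acts bijectively on
$\Tate^*(M,N)$. This is zero in large degrees, and therefore in all
degrees. For the second statement, apply the first to $M$ and
$N\kos\zeta$.
\end{proof}

We need a finer variety, adapted to a module $U$. Let
$E=\Ext_A^*(U,U)$, let $Z=Z_U$ be the even part of the centre of $E$,
and put $X_U=\Proj Z$. As $Z$ is finite over $H$, there is a finite map
$\pi:X_U\to X$. For $N\in\CT$ let
$$\sigma(N)=\sigma_U(N)\subseteq X_U$$
be the support of the $Z$-module $\Tate^*(U,N)$. Then $\sigma(U)=X_U$,
and for $\zeta\in H$ and $z\in Z$ we have
\begin{equation}\label{sigma}
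\begin{gathered}
\pi(\sigma(N))=V(U,N),\qquad
\sigma(N\kos\zeta)=\sigma(N)\cap\pi^{-1}\CV(\zeta),\\
V(U\kos z,N)=\pi\bigl(\sigma(N)\cap\CV(z)\bigr),
\end{gathered}
\end{equation}
where $U\kos z$ is the cone of $z$. In particular a nonzero object $N$
of $\thick(U)$ has $\sigma(N)\neq\emptyset$.

If $M$ is a direct summand of the module $U$, then $z$, being central,
restricts to a graded endomorphism of $M$. Composition with this
endomorphism is the action of $z$ on $\Ext_A^*(U,M)$. So it is nilpotent
if $z$ vanishes on $\sigma(M)$, and its cone satisfies
\begin{equation}\label{summand}
\sigma(M\kos z)=\sigma(M)\cap\CV(z).
\end{equation}

We keep this notation and put $\CC=\thick(U)$. For a closed subset $W$
of $X_U$, let $\CC_W$ be the thick subcategory of objects $M\in\CC$ with
$\sigma(M)\subseteq W$. For a point $\xi$ we write $\CC_\xi$ in place of
$\CC_{\{\xi\}}$.

\section{Objects supported at a point}\label{sec-local}

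In this section we treat the case that corresponds to a line in
$V_G(k)$. Fix $x\in X$, and let $\CC(x)$ consist of the objects
$M\in\CC$ with $V(M)\subseteq\{x\}$.

\begin{thm}\label{local}
The ext-blocks of $\CC(x)$ are the categories $\CC_\xi$ for
$\xi\in\pi^{-1}(x)$. For $N\in\CT$, we have $\xi\in\sigma(N)$ if and
only if $\Tate^*(T,N)\neq0$ for some $T\in\CC_\xi$.
\end{thm}

Choose $\zeta_1,\dots,\zeta_c\in H$ whose only common zero is $x$, and
write $M\kos x$ for the iterated cone
$M\kos\zeta_1\kos\cdots\kos\zeta_c$. For each $\xi\in\pi^{-1}(x)$, choose
$z_\xi\in Z$ vanishing at $\xi$ and at no other point of this finite
fibre. Put $U_\xi=(U\kos z_\xi)\kos x$. By \eqref{cut}--\eqref{summand}
and Lemma~\ref{vanish}, we have $\sigma(U_\xi)=\{\xi\}$ and
\begin{equation}\label{detect}
\Tate^*(U_\xi,N)\neq0\iff\xi\in\sigma(N).
\end{equation}

\begin{lemma}\label{generate}
We have $\CC_\xi=\thick(U_\xi)\neq0$ and
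$\CC(x)=\bigoplus_{\xi\in\pi^{-1}(x)}\CC_\xi$.
\end{lemma}

\begin{proof}
The objects $U_\xi$ are mutually orthogonal by \eqref{detect}. Since
$\thick(U_\xi)\subseteq\CC_\xi\subseteq\CC(x)$, it suffices to show that
$\CU=\bigoplus_\xi\thick(U_\xi)$ contains every $M\in\CC(x)$.

Let $Q(N)=\Hom^*_{\CC/\CU}(N,M)$, computed in the Verdier quotient, on
which $H$ still acts. For some $m$, every $\zeta_i^m$ acts as zero on
$M$ and hence on every $Q(N)$. So $Q(N\kos\zeta_i)=0$ implies $Q(N)=0$.
From $Q(U_\xi)=0$ we obtain $Q(U\kos z_\xi)=0$, which means that $z_\xi$
acts bijectively on $Q(U)$. But $\prod_\xi z_\xi$ vanishes on
$\pi^{-1}(x)$, so one of its powers lies in $\sum_i\zeta_i^mZ$ and
annihilates $Q(U)$. Thus $Q(U)=0$. As $U$ generates $\CC$, it follows
that $M$ is zero in $\CC/\CU$.
\end{proof}

To see that $\CC_\xi$ does not decompose further, we pass to a
completion. Let $(R,\Fm)$ be the completion of the local ring $H_x$; it
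is flat over $H$. Put
$$\hat E=R\otimes_HE,\qquad F(M)=R\otimes_H\Tate^*(U,M).$$
Then $F$ is a homological functor to right $\hat E$-modules that are
finitely generated over $R$, and $F(U)=\hat E$. All these retain a
$\bZ/2$-grading, and shifting $M$ changes only the grading of $F(M)$.
The prime $x$ is minimal over $(\zeta_1,\dots,\zeta_c)$, so for
$M\in\CC(x)$ a power of $\Fm$ annihilates $F(M)$.

The following approximation lemma is the main tool. Its second part
adapts the familiar argument that Koszul homology over a noetherian ring
is pro-zero in positive degrees.

\begin{lemma}\label{approx}
Let $M\in\CC$.
\begin{enumerate}
\item For each $n\geq1$ there is a map $u:M\to K$ with $K\in\CC(x)$ and
$\ker F(u)\subseteq\Fm^nF(M)$.
\item Every map $u:M\to D$ with $D\in\CC(x)$ factors through a map
$v:K\to D$ with $K\in\CC(x)$ and $\im F(v)=\im F(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
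Use induction on the number of $i$ for which $\zeta_i$ does not vanish
on $V(M)$. If there are none, take $K=M$. Otherwise let $\zeta$ be such
a $\zeta_i$, of degree $d$. The inductive hypothesis applies to each
object $M_a=M\kos\zeta^a$ with $a\geq1$. Write $j_a:M\to M_a$ for the
canonical map.

For (1), the kernel of $F(j_n)$ is $\zeta^nF(M)\subseteq\Fm^nF(M)$. By
the Artin--Rees lemma there is an $n'$ with
$$\im F(j_n)\cap\Fm^{n'}F(M_n)\subseteq\Fm^n\im F(j_n).$$
So the preimage of $\Fm^{n'}F(M_n)$ lies in $\Fm^nF(M)$. Now compose
$j_n$ with the map supplied by induction for $M_n$ and $n'$.

For (2), choose $a$ so that $\zeta^a$ acts as zero on $D$. Then
$u=u'j_a$ for some $u':M_a\to D$. Choose $b$ so that $\zeta^b$
annihilates all the $\zeta$-power torsion in the noetherian module
$F(M)$. There is a map of triangles
$$
\begin{array}{ccccccc}
\Sigma^{-(a+b)d}M&\xrightarrow{\zeta^{a+b}}&M&\longrightarrow&M_{a+b}
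&\longrightarrow&\Sigma^{1-(a+b)d}M\\
\big\downarrow{\scriptstyle\zeta^b}&&\big\|&&
\big\downarrow{\scriptstyle w}&&\big\downarrow{\scriptstyle\zeta^b}\\
\Sigma^{-ad}M&\xrightarrow{\ \zeta^{a}\ }&M&\longrightarrow&M_{a}
&\longrightarrow&\Sigma^{1-ad}M.
\end{array}
$$
The boundary of an element of $F(M_{a+b})$ is annihilated by
$\zeta^{a+b}$, hence by $\zeta^b$. So the image of that element under
$F(w)$ has zero boundary, and $\im F(w)=\im F(j_a)$. Thus $u$ factors
through $u'w$, and $\im F(u'w)=\im F(u)$. Apply induction to $u'w$.
\end{proof}

\begin{lemma}\label{idempotent}
Suppose that $\CC(x)=\CD_1\oplus\CD_2$ for orthogonal thick
subcategories $\CD_1$ and $\CD_2$. Then $\hat E$ has an even central
idempotent that acts on $F(D)$ as the identity for $D\in\CD_1$ and as
zero for $D\in\CD_2$.
\end{lemma}

\begin{proof}
Let $\Fa(D)$ be the annihilator of $F(D)$, a $\bZ/2$-graded two-sided
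ideal of $\hat E$. We claim that
\begin{equation}\label{comax}
\Fa(D_1)+\Fa(D_2)=\hat E\qquad\text{for }D_1\in\CD_1,\ D_2\in\CD_2.
\end{equation}
Choose finitely many homogeneous elements of $\Tate^*(U,D_i)$ that
generate $F(D_i)$ over $R$. They are the components of a map
$u_i:U\to D_i'$, where $D_i'$ is a sum of shifts of $D_i$, and
$\ker F(u_i)=\Fa(D_i)$. Apply Lemma~\ref{approx}(2) to
$u=(u_1,u_2):U\to D'_1\oplus D'_2$. The resulting map $v$ lies in
$\CC(x)$, so it is the direct sum of a map in $\CD_1$ and a map in
$\CD_2$. Hence $(u_1,u_2)\hat E=\im F(v)$ is the direct sum of a
submodule of $F(D_1')$ and a submodule of $F(D'_2)$. It therefore
contains $(u_1,0)$, say $(u_1,0)=(u_1,u_2)a$. Then $1-a\in\Fa(D_1)$ and
$a\in\Fa(D_2)$, proving \eqref{comax}.

The ring $\hat E_n=\hat E/\Fm^n\hat E$ is artinian, and
$\Fa(D\oplus D')=\Fa(D)\cap\Fa(D')$. So among the images in $\hat E_n$
of the ideals $\Fa(D)$ with $D\in\CD_i$ there is a smallest one,
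$\Fa_{i,n}$. A single $D$ can be chosen to serve for both $n$ and $n+1$,
so $\Fa_{i,n+1}$ maps onto $\Fa_{i,n}$. By \eqref{comax},
$\Fa_{1,n}+\Fa_{2,n}=\hat E_n$.

Now take $u:U\to K$ as in Lemma~\ref{approx}(1), and write
$K=K_1\oplus K_2$ with $K_i\in\CD_i$. Then
$$\Fa(K_1)\cap\Fa(K_2)\subseteq\ker F(u)\subseteq\Fm^n\hat E,$$
so $\Fa_{1,n}\Fa_{2,n}=\Fa_{2,n}\Fa_{1,n}=0$. It follows that
$\hat E_n=\Fa_{1,n}\oplus\Fa_{2,n}$. The component $e_n$ of $1$ in
$\Fa_{2,n}$ is an even central idempotent, and $e_{n+1}$ maps to $e_n$.
As $\hat E$ is complete, these define an even central idempotent of
$\hat E$. It acts as stated, because each $F(D)$ with $D\in\CC(x)$ is a
module over some $\hat E_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
The second statement follows from \eqref{detect} and
Lemma~\ref{generate}. For the first, it remains to show that $\CC_\xi$
lies on one side of any decomposition $\CC(x)=\CD_1\oplus\CD_2$.

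The ring $Z$ is the kernel of the $H$-linear map that sends an even
element of $E$ to its commutators with finitely many generators of the
$H$-module $E$. By flatness, the even part of the centre of $\hat E$ is
therefore
\begin{equation}\label{centre}
R\otimes_HZ=\prod_{\xi\in\pi^{-1}(x)}\hat Z_\xi,
\end{equation}
where $\hat Z_\xi$ is the completed local ring of $Z$ at $\xi$. The
idempotent $e$ of Lemma~\ref{idempotent} has component $0$ or $1$ in
$\hat Z_\xi$. For every nonzero $M\in\CC_\xi$, the module $F(M)$ is
nonzero and $R\otimes_HZ$ acts on it through $\hat Z_\xi$. So $e$ acts as
the identity on all of these modules or as zero on all of them.
Accordingly, the indecomposable objects of $\CC_\xi$ all lie in $\CD_1$
or all lie in $\CD_2$.
\end{proof}

\section{Closed subsets in general}

We now pass from points to arbitrary closed subsets.

\begin{thm}\label{global}
Let $U$ be any module, let $\CC=\thick(U)$, and let $W$ be a closed
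subset of $X_U$. Then the ext-blocks of $\CC_W$ are the categories
$\CC_{W'}$, where $W'$ runs over the connected components of $W$. In
particular, the ext-blocks of $\thick(U)$ correspond bijectively to the
connected components of $X_U$.
\end{thm}

\begin{lemma}\label{orth}
If $M,N\in\CC$, then $V(M,N)\subseteq\pi(\sigma(M)\cap\sigma(N))$. In
particular, $M$ and $N$ are orthogonal if $\sigma(M)$ and $\sigma(N)$ are
disjoint.
\end{lemma}

\begin{proof}
If $x\in V(M,N)$, then by \eqref{cut} some indecomposable summand $T$ of
$M\kos x$ has $\Tate^*(T,N)\neq0$. By Theorem~\ref{local}, $T\in\CC_\xi$
for some $\xi$ over $x$, and $\xi\in\sigma(N)$. Also
$\{\xi\}=\sigma(T)\subseteq\sigma(M)$. The last statement follows from
Lemma~\ref{vanish}.
\end{proof}

We have no action of $Z$ on a general object of $\CC$. The next lemma is
a substitute: it lets us assume that any given object is a summand of
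$U$.

\begin{lemma}\label{change}
Let $U'=U\oplus M$, where $M$ is a module in $\CC$. Restriction
$Z_{U'}\to Z_U$ induces a homeomorphism $\theta:X_U\to X_{U'}$ over $X$,
and $\theta(\sigma_U(N))=\sigma_{U'}(N)$ for all $N$.
\end{lemma}

\begin{proof}
Restriction is a map of finite $H$-algebras, so $\theta$ is a closed
continuous map over $X$. Since $\Tate^*(U,N)$ is a summand of the
$Z_{U'}$-module $\Tate^*(U',N)$, we have
$\theta(\sigma_U(N))\subseteq\sigma_{U'}(N)$. By Theorem~\ref{local},
the fibres of $X_U$ and of $X_{U'}$ over $x$ both label the ext-blocks of
$\CC(x)$. Taking $N$ to be a nonzero object of one of these ext-blocks
shows that $\theta$ sends its first label to its second. So $\theta$ is
bijective, and hence a homeomorphism. The equality of supports now
follows from the second statement of Theorem~\ref{local}.
\end{proof}

The usual arguments for realization and connectedness, which go back to
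\cite{Ca}, can now be applied to $\sigma$.

\begin{lemma}\label{realize}
\leavevmode
\begin{enumerate}
\item Every closed subset $W$ of $X_U$ is $\sigma(L)$ for some $L\in\CC$.
If $W$ is irreducible, then $L$ can be taken indecomposable.
\item If $W_1$ and $W_2$ are disjoint closed subsets of $X_U$, then
$\CC_{W_1\cup W_2}=\CC_{W_1}\oplus\CC_{W_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), recall that $\sigma(U)=X_U$, and choose $L\in\CC$ with
$\sigma(L)$ minimal subject to containing $W$. By Lemma~\ref{change} we
may assume that $L$ is a summand of $U$. If $\sigma(L)\neq W$, then some
$z\in Z$ vanishes on $W$ but not on all of $\sigma(L)$, and $L\kos z$
contradicts minimality by \eqref{summand}. If $W$ is irreducible, then
it is the support of one of the indecomposable summands of $L$.

For (2), the two subcategories are orthogonal by Lemma~\ref{orth}, so
their direct sum $\CU$ is thick. We show by noetherian induction on
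$\sigma(M)$ that $\CU$ contains each $M\in\CC_{W_1\cup W_2}$. We may
assume that $\sigma(M)$ lies in neither $W_i$, and that $M$ is a summand
of $U$. Choose $z_i\in Z$ vanishing on $W_i$ but not on all of
$\sigma(M)$. After replacing the $z_i$ by powers, $z_1z_2$ acts as zero
on $M$, so $M$ is a summand of $M\kos z_1z_2$. By the octahedral axiom
this is an extension of shifts of $M\kos z_1$ and $M\kos z_2$, which lie
in $\CU$ by \eqref{summand} and induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{global}]
By Lemma~\ref{realize}, $\CC_W$ is the direct sum of the nonzero
categories $\CC_{W'}$. So assume that $W$ is nonempty and connected.
Suppose that the supports of two indecomposable objects of $\CC_W$ share
a point $\xi$. By Theorem~\ref{local}, each is linked to an
indecomposable object of $\CC_\xi$, and $\CC_\xi$ has just one ext-block.
So they lie in the same ext-block of $\CC_W$.

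Now realize each irreducible component of $W$ by an indecomposable
object. As $W$ is connected, these objects all lie in one ext-block. The
support of any indecomposable object of $\CC_W$ meets one of the
components, so that object lies in the same ext-block.
\end{proof}

\section{Hochschild cohomology}

In this section $U=A/J$, so that $\CC=\CT$, and we compare $X_U$ with
$X$. Over an algebraically closed field, the map $\HH^*(A)\to E$ has
nilpotent kernel and takes values in the graded centre~\cite{SS}. Its
image is the whole graded centre when $A$ is Koszul~\cite{BGSS}. In
general Briggs and G\'elinas~\cite{BG} identify the image with the
$A_\infty$-centre, which can be smaller. We show that the difference
does not affect the underlying spaces.

For a closed subset $W$ of $X$, let $\CT_W$ consist of the objects $M$
with $V(M)\subseteq W$.

\begin{thm}\label{hochschild}
Suppose that $A/J$ is a separable $k$-algebra. Then $\pi:X_{A/J}\to X$ is
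a homeomorphism. For every closed subset $W$ of $X$, the ext-blocks of
$\CT_W$ are the categories $\CT_{W'}$, where $W'$ runs over the connected
components of $W$.
\end{thm}

We use the standard identification of $E$ with the ring
$\HH^*(A,\End_k(U))$ under cup product. We also use the fact that the
left and right actions of $H$ on Hochschild cohomology with coefficients
in any bimodule agree~\cite{Ge}, so that cup products are $H$-bilinear.

\begin{lemma}\label{central}
If $A/J$ is separable, then $\HH^*(A,A/J)$ is a subring of $E$ containing
$Z$. For every finite dimensional $A/J$-bimodule $I$, the left and right
actions of $Z$ on $\HH^*(A,I)$ agree.
\end{lemma}

\begin{proof}
Left multiplication identifies $A/J$ with the centralizer in $\End_k(U)$
of $E^0=\End_A(U)\cong(A/J)^{\mathrm{op}}$. Thus the Hochschild complex
with coefficients in $\End_k(U)$ is a complex of $E^0$-bimodules, and the
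cochains commuting with $E^0$ are those with values in $A/J$. As $E^0$ is
separable, taking the elements that commute with $E^0$ is an exact
functor on bimodules. Hence $\HH^*(A,A/J)$ is the centralizer of $E^0$ in
$E$, and this contains $Z$.

The bimodule $\End_k(U)\cong U\otimes_kU^*$ is a faithful module for the
semisimple algebra $A/J\otimes_k(A/J)^{\mathrm{op}}$. So $I$ is a summand
of a finite sum of copies of it. Therefore $\HH^*(A,I)$, as a bimodule
over $\HH^*(A,A/J)$, is a summand of a sum of copies of $E$, on which $Z$
acts centrally.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{hochschild}]
The map $\pi$ is closed and continuous, and $\pi(\sigma(M))=V(M)$. By
Theorem~\ref{global} it is therefore enough to prove that each fibre
$\pi^{-1}(x)$ is a single point. With $R$ as in Section~\ref{sec-local},
this means, by \eqref{centre}, that $R\otimes_HZ$ is nonzero and has no
idempotents other than $0$ and $1$.

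For $n\geq1$ put
$$\Lambda_n=R\otimes_H\HH^*(A,A/J^n),\qquad
Q_n=R\otimes_H\HH^*(A,J^n/J^{n+1}).$$
These are $\bZ/2$-graded, and by flatness there are exact sequences
$$Q_n\longrightarrow\Lambda_{n+1}\longrightarrow\Lambda_n
\xrightarrow{\ \partial\ }Q_n.$$
Since $J^n/J^{n+1}$ has square zero in $A/J^{n+1}$, the kernel of the
ring homomorphism $\Lambda_{n+1}\to\Lambda_n$ has square zero. The
Leibniz rule for the cup product of lifted cochains shows that $\partial$
is a graded derivation. Here $\Lambda_n$ acts on both sides of $Q_n$
through $\Lambda_1$, and $R\otimes_HZ$ is a subring of $\Lambda_1$ by
Lemma~\ref{central}.

Choose $\ell$ with $J^\ell=0$. The even part of $\Lambda_\ell$ is the
local ring $R$, and $\Lambda_\ell\to\Lambda_1$ has nilpotent kernel. So
$1\neq0$ in $\Lambda_1$, and $R\otimes_HZ\neq0$.

Let $e$ be an idempotent of $R\otimes_HZ$, and suppose that it has been
lifted to an even idempotent $e_n\in\Lambda_n$. By Lemma~\ref{central},
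$$\partial e_n=\partial(e_n^2)=e\,\partial e_n+(\partial e_n)\,e
=2e\,\partial e_n.$$
As $(1-2e)^2=1$, we get $\partial e_n=0$. So $e_n$ lifts to an even
element $y\in\Lambda_{n+1}$. Then $(y^2-y)^2=0$, and $3y^2-2y^3$ is an
even idempotent lifting $e_n$. By induction $e$ is the image of an
idempotent of $R$, and so is $0$ or $1$.
\end{proof}

\begin{rem}
The condition (Fg) cannot be omitted. If $q\neq0$ is not a root of unity,
the self-injective algebra $k\langle a,b\rangle/(a^2,b^2,ab+qba)$ has
finite dimensional Hochschild cohomology~\cite{BGMS}. So $X$ is empty,
although $\CT\neq0$.
\end{rem}

Support varieties are known to be invariant under standard derived
equivalences~\cite{KPS}. As topological spaces they depend only on $\CT$.

\begin{cor}
Let $A$ and $A'$ satisfy \textup{(Fg)} and be separable modulo their
radicals. Any triangle equivalence $\CT\to\CT'$ induces a homeomorphism
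$X\to X'$ that preserves the varieties of objects.
\end{cor}

\begin{proof}
If $V(M)$ is finite, then $M\cong\Sigma^dM$ for some $d>0$, by
Lemma~\ref{vanish}. Conversely, if $M$ is periodic in this sense, then
$\dim_k\Tate^n(M,M)$ is bounded and $V(M)$ is finite. So $X$ is the set
of ext-blocks of the category of periodic objects. By
Theorem~\ref{local}, $V(N)$ consists of those ext-blocks that contain an
object $T$ with $\Tate^*(T,N)\neq0$. By Lemma~\ref{realize}, the sets
$V(N)$ are exactly the closed sets.
\end{proof}

\section{Chains of length two}

In this section $A$ is a symmetric algebra satisfying (Fg), so that $\CT$
is its stable module category. No separability is needed.

\begin{thm}\label{two}
Let $\CD$ be any thick subcategory of $\CT$. Indecomposable objects $M$
and $N$ of $\CD$ lie in the same ext-block of $\CD$ if and only if there
is an indecomposable object $L$ of $\CD$ with
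$$\Tate^*(M,L)\neq0\quad\text{and}\quad\Tate^*(L,N)\neq0.$$
\end{thm}

Tate duality identifies $\Tate^{-n-1}(N,M)$ naturally with the dual of
$\Tate^n(M,N)$. So $M$ and $N$ are linked exactly when
$\Tate^*(M,N)\neq0$. Moreover, for any map $\iota$ and object $L$,
\begin{equation}\label{duality}
\Tate^*(L,\iota)\text{ is injective}\iff
\Tate^*(\iota,L)\text{ is surjective}.
\end{equation}

For an indecomposable object $T$, let $\langle T\rangle$ consist of the
finite direct sums of shifts of $T$. The first lemma is essentially
J{\o}rgensen's theorem on quotients by subcategories stable under the
Auslander--Reiten translate~\cite{Jo}. We include the short proof of the
form we need.

\begin{lemma}\label{mutate}
Let $T$ and $Y$ be linked indecomposable objects, with $V(T)$ finite and
$Y\notin\langle T\rangle$. Then there is a triangle
$K\xrightarrow{\iota}P\xrightarrow{f}Y\to\Sigma K$ with
$0\neq P\in\langle T\rangle$ and $K$ indecomposable.
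\end{lemma}

\begin{proof}
By Lemma~\ref{vanish}, $T$ is periodic. So $\langle T\rangle$ has only
finitely many indecomposable objects, and minimal left and right
$\langle T\rangle$-approximations exist. Let $f$ be a minimal right
approximation of $Y$. The hypotheses give $P\neq0$ and $K\neq0$. Since
$\Tate^*(T,f)$ is surjective, $\Tate^*(T,\iota)$ is injective. By
\eqref{duality}, $\iota$ is a left approximation.

Suppose that $K=K_1\oplus K_2$, and let $\iota_j:K_j\to P_j$ be minimal
left approximations. Their sum is a minimal left approximation of $K$, so
$\iota$ is isomorphic to $\iota_1\oplus\iota_2\oplus(0\to P')$ for some
$P'$. Hence $Y\cong\cone(\iota_1)\oplus\cone(\iota_2)\oplus P'$. As $Y$
is indecomposable, some $\iota_j$ is an isomorphism. Then $f$ vanishes on
the summand $P_j$, and minimality gives $K_j\cong P_j=0$.
\end{proof}

In the next two lemmas all objects lie in $\CC=\thick(U)$, for an
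arbitrary module $U$.

\begin{lemma}\label{point}
Suppose that an indecomposable object $Y$ is linked to $M$, and that
$\sigma(Y)$ meets $\sigma(L)$. Then some indecomposable object is linked
to both $M$ and $L$.
\end{lemma}

\begin{proof}
Let $\xi\in\sigma(Y)\cap\sigma(L)$. By Theorem~\ref{local} there is a
sequence
$$M,\ Y,\ T_1,\ \dots,\ T_n,\ T_{n+1}=L$$
in which neighbours are linked and $T_1,\dots,T_n$ are indecomposable
objects of $\CC_\xi$. Allowing $Y$ to be any indecomposable object of
$\CC$, choose such a sequence with $n\geq0$ least.

Suppose that $n\geq1$. By minimality $T_1$ is orthogonal to $M$, and $Y$
is orthogonal to $T_2$. In particular $Y\notin\langle T_1\rangle$. Take
the triangle of Lemma~\ref{mutate} for $T_1$ and $Y$. The indecomposable
object $K$ is linked to $M$, because $Y$ is and $P$ is not. It is linked
to $T_2$, because $P$ is and $Y$ is not. Replacing $Y,T_1$ by $K$ shortens
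the sequence. Hence $n=0$.
\end{proof}

To move from one point to another we use a similar triangle, formed from
an object that is not periodic.

\begin{lemma}\label{curve}
Suppose that an indecomposable object $Y$ is linked to $M$, and that
$\sigma(Y)$ meets an irreducible closed curve $C\subseteq X_U$. Then there
is an indecomposable object $Y'$ linked to $M$ with
$C\subseteq\sigma(Y')$.
\end{lemma}

\begin{proof}
By Lemma~\ref{realize} there is an indecomposable $L$ with $\sigma(L)=C$.
We may assume that $L$ is orthogonal to $M$, since otherwise we can take
$Y'=L$. By Lemma~\ref{point} we may replace $Y$ by an indecomposable
object linked to both $M$ and $L$.

The $H$-module $\Tate^{\geq0}(L,Y)$ is finitely generated, and is nonzero
by Lemma~\ref{vanish}. Homogeneous generators give a triangle
$$K\longrightarrow P\xrightarrow{\ f\ }Y\longrightarrow\Sigma K$$
with $P\in\langle L\rangle$, $f\neq0$, and $\Tate^n(L,f)$ surjective for
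$n\geq0$. As $M$ is linked to $Y$ and not to $P$, it is linked to an
indecomposable summand $Y'$ of $K$. Let $\iota:Y'\to P$ be the
restriction of $K\to P$. Then $\Tate^n(L,\iota)$ is injective for
$n\geq1$.

Suppose that $C\not\subseteq\sigma(Y')$. Then $C\cap\sigma(Y')$ is finite,
and so are $V(L,Y')$ and $V(Y',L)$, by Lemma~\ref{orth}. Choose $t\in H$,
of degree $d>0$, with no zero on either set. By Lemma~\ref{vanish}, $t$
acts bijectively on $\Tate^*(L,Y')$ and on $\Tate^*(Y',P)$. The first of
these facts shows that $\Tate^n(L,\iota)$ is injective for all $n\in\bZ$,
since a power of $t$ moves any element of its kernel into positive
degree. By \eqref{duality}, every element of $\Tate^*(Y',P)$ therefore
factors through $\iota$. Applying this to $t^{-1}\iota$ gives
$$\iota=(t\varphi)\iota\qquad\text{for some }\varphi\in\Tate^{-d}(P,P).$$

Now $V(L)=\pi(C)$ is a projective curve, so it meets $\CV(t)$. Hence
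$L\kos t\neq0$, and $t:\Sigma^{-d}L\to L$ is a non-isomorphism between
indecomposable objects. So $t:\Sigma^{-d}P\to P$ belongs to the radical
of the category, and $1-t\varphi$ is invertible. We conclude that
$\iota=0$.

The inclusion of $Y'$ in $K$ then factors through $\Sigma^{-1}Y\to K$.
So the composite $\Sigma^{-1}Y\to K\to Y'$ is a split epimorphism, and is
an isomorphism because $Y$ is indecomposable. Thus $\Sigma^{-1}Y\to K$ is
a split monomorphism, which contradicts $f\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
The condition is clearly sufficient. Conversely, take a chain of linked
indecomposable objects of $\CD$ from $M$ to $N$, and let $U$ be their
direct sum. Then $M$ and $N$ lie in one ext-block of
$\CC=\thick(U)\subseteq\CD$. By Theorem~\ref{global}, $\sigma(M)$ and
$\sigma(N)$ lie in one connected component of $X_U$.

Any two distinct closed points of a connected projective scheme over a
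field are joined by a chain of irreducible closed curves. Starting from
$Y=M$, apply Lemma~\ref{curve} along such a chain from a point of
$\sigma(M)$ to a point of $\sigma(N)$. We obtain an indecomposable object
of $\CC$ that is linked to $M$ and whose support meets $\sigma(N)$.
Lemma~\ref{point} completes the proof.
\end{proof}

\section{Blocks of finite groups}\label{sec-groups}

Finally we return to the question of Carlson and Rickard, and to their
notation. Let $k$ be algebraically closed of characteristic $p$, and let
$B$ be a block of $kG$ with defect group $D$. The algebra $B$ is symmetric
and satisfies (Fg). Let $V_{G,B}$ be the variety of the block cohomology
ring $H^*(G,B)$. The map $V_D(k)\to V_G(k)$ is the composite of a
surjection $V_D(k)\to V_{G,B}$ and a finite map
$\rho_B:V_{G,B}\to V_G(k)$. We need two results of Linckelmann.
\begin{enumerate}
\item There is a canonical map of graded algebras
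$H^*(G,B)\to\HH^*(B)$. The block variety $V_{G,B}(M)$ of a $B$-module
$M$ is defined by the kernel of the resulting map to $\Ext^*_B(M,M)$, and
$\rho_B(V_{G,B}(M))=V_G(M)$ \cite{L1}.
\item The canonical map is an isomorphism modulo nilpotent
ideals~\cite{L2}.
\end{enumerate}

For a closed homogeneous subvariety $W$ of $V_{G,B}$, let $\CC_{W,B}$ be
the stable category of $B$-modules with block variety in $W$. Connected
components of $W$ are meant projectively: they are the cones over the
connected components of its space of lines.

\begin{thm}\label{groups}
For every closed homogeneous subvariety $W$ of $V_{G,B}$, the ext-blocks of
$\CC_{W,B}$ are the categories $\CC_{W',B}$, where $W'$ runs over the
connected components of $W$. In particular, for every closed homogeneous
subvariety $V$ of $V_G(k)$, the ext-blocks of $\CC_V$ that lie in $B$ are
the categories $\CC_{W',B}$ for the connected components $W'$ of
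$\rho_B^{-1}(V)$. Any two nonprojective indecomposable modules in one of
these ext-blocks are linked to a common indecomposable module in it.
\end{thm}

\begin{proof}
Take $A=B$. Passing to even degrees does not change the projective
spectrum. So (1) and (2) identify $X$ with the space of lines in
$V_{G,B}$, and $V(M)$ with the set of lines in $V_{G,B}(M)$. The first
statement is now Theorem~\ref{hochschild}. By (1), a $B$-module lies in
$\CC_V$ exactly when its block variety lies in $\rho_B^{-1}(V)$, which
gives the second statement. The third is a case of Theorem~\ref{two}.
\end{proof}

\begin{rem}
The main theorem of \cite{CR} is recovered as follows. Suppose that $V$
is minimally supported on a normal elementary abelian subgroup $Q$, and is
the image of a $G$-stable line $V'\subseteq V_Q(k)$. Then $Q\leq D$. Any
line of $V_D(k)$ over $V$ comes from a line $V_1\subseteq V_{Q_1}(k)$,
where $Q_1\leq D$ is elementary abelian and chosen minimal. By Quillen's
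stratification theorem~\cite{Q}, the pair $(Q_1,V_1)$ is $G$-conjugate to
$(Q,V')$, and so is equal to it. Hence $\rho_B^{-1}(V)$ is a single line,
and $B$ contains exactly one ext-block of $\CC_V$.
\end{rem}

\begin{rem}
The intermediate module cannot be dispensed with, even for a line. Let
$p=5$ and $G=C_5\times S_5$. The Brauer tree of the principal block of
$kS_5$ is a path with four edges. Let $P_1,\dots,P_4$ be the corresponding
indecomposable projective modules, in order, inflated to $G$. Each has as
its variety the line $V$ coming from the factor $C_5$, and
$$\Ext^*_{kG}(P_i,P_j)\cong H^*(C_5,k)\otimes\Hom_{kS_5}(P_i,P_j).$$
By Lemma~\ref{vanish}, $P_i$ and $P_j$ are linked exactly when
$|i-j|\leq1$. So $P_1$ and $P_3$ lie in one ext-block of $\CC_V$ but are
orthogonal.
\end{rem}

Symmetry of the algebra was needed only for the bound on chains. We do not
know whether, for every algebra satisfying (Fg), two indecomposable objects
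of an ext-block must be linked to a common indecomposable object in it.

\end{document}
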